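# An Elementary Proof of the Sharp Young Inequality on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spherical Young inequality of Carlen, Lieb and Loss, with its cases of equality, from Hadamard's inequality for determinants. The uniform measure is split repeatedly by means of the identity $v_1^2+\dots+v_N^2=1$. Hadamard's inequality shows that a splitting cannot increase the average of the product of the $L^2$ norms. No heat flow or other differential equation is used.

Mathematics Subject Classification: 26D15, 15A45, 52A40

## 1. Introduction

Our subject is an inequality of Carlen, Lieb and Loss [5] for products of functions of the coordinates on a sphere. Let $\mu$ be the uniform probability measure on the unit sphere $S^{N-1}\subset\mathbb R^N$, $N\ge2$. A function $f_j$ on $[-1,1]$ is identified with the function $f_j(v_j)$ on the sphere. Then, for non-negative $f_j$ and $p\ge2$,

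$$\int_{S^{N-1}}\prod_{j=1}^N f_j(v_j)\,d\mu\ \le\ \prod_{j=1}^N\|f_j\|_{L^p(\mu)}. \tag{1.1}$$

Independent coordinates would allow $p=1$, while Hölder's inequality requires $p\ge N$. The point of (1.1) is that $p=2$ suffices in every dimension.

The proof in [5] evolves each $f_j^2$ by the heat equation. Barthe, Cordero-Erausquin and Maurey [2], and the same authors with Ledoux [1], reduced the computation to a pointwise inequality for gradients, and theirs is the simplest argument known to us. It still rests on the heat semigroup of the sphere: its existence, its smoothing and positivity, its action on functions of one coordinate, and its limits at times $0$ and $\infty$. Lehec [10] gave a proof by stochastic calculus on the frame bundle. Caputo and Salez [4] obtain the dual entropy inequality from a general theorem on contractive couplings.

The proof given here needs none of this theory. We multiply $\mu$ by $1=v_1^2+\dots+v_N^2$, which writes it as an average of $N$ probability measures, and we do the same to each piece. The left side of (1.1) is linear in the measure, so its average is unchanged. For $p=2$, *the average of the right side is a determinant whose columns have the old norms as their lengths*. By Hadamard's inequality, it has not increased. After many splittings the $v_j^2$ are nearly constant on each piece, and for even functions the two sides then nearly agree.

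Several ingredients are borrowed. Monotone interpolation between the two sides is the strategy of [5]. The splitting is the classical Pólya urn [3], an instance of what Chen and Eldan [7] call a localization scheme. The passage to the limit is the one in Bernstein's proof of the Weierstrass theorem. Hadamard's inequality appears in [6] as the model for a permanent inequality akin to (1.1), though not as the means of proof.

The closest elementary work is Grinshpan's. He proved a sharp convolution inequality for sequences with binomial weights, and obtained in the limit integral inequalities with beta and Dirichlet weights [8], [9]. For even functions and $p=2$, (1.1) takes that form when one puts $x_j=v_j^2$ and removes $f_N$ by duality. We describe those two papers from memory, and have not compared their inductive arguments with ours in detail. What we offer is the proof by a determinant; the theorems are those of [5].

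**Theorem 1 (Carlen–Lieb–Loss).** *Let $N\ge2$.*

*(a) Inequality (1.1) holds for every $p\ge2$ and all non-negative measurable functions $f_1,\dots,f_N$ on $[-1,1]$.*

*(b) Let $N\ge3$, $p\ge 2$, and $0<\|f_j\|_{L^p(\mu)}<\infty$ for all $j$. Then equality holds in (1.1) exactly when every $f_j$ is constant almost everywhere.*

*(c) For $p<2$, the left side of (1.1) can be infinite while all the norms on the right are finite.*

The condition on the norms in (b) only excludes the trivial equalities $0=0$ and $\infty=\infty$.

The application in [5] is to entropy. For a probability density $F$ with respect to $\mu$, put $S(F)=\int F\ln F\,d\mu$. The $j$th marginal of $F$ is its conditional expectation given $v_j$. For completeness we include the deduction, which follows [5].

**Theorem 2 (Carlen–Lieb–Loss).** *If $N\ge 2$ and $F$ is a probability density on $S^{N-1}$ with marginals $f_1,\dots,f_N$, then*

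$$\sum_{j=1}^N S(f_j)\le 2S(F),$$

*and $2$ cannot be replaced by a smaller number.*

**Proof of Theorem 2:** We may assume $S(F)<\infty$. By Jensen's inequality $S(f_j)\le S(F)$, so $F\ln f_j$ is integrable, with integral $S(f_j)$. Let $G=\prod_j f_j^{1/2}$. Theorem 1 gives $\int G\,d\mu\le1$. Since $\ln x\le x-1$,

$$\frac12\sum_{j=1}^N S(f_j)-S(F)=\int_{\{F>0\}}F\ln\frac GF\,d\mu\le\int G\,d\mu-1\le0 .$$

The sharpness of the constant is checked in the Appendix. ∎

## 2. Proof of the spherical Young inequality

For a vector $k=(k_1,\dots,k_N)$ of non-negative integers, put $|k|=k_1+\dots+k_N$. Let $\mu_k$ be the probability measure proportional to

$$v_1^{2k_1}\cdots v_N^{2k_N}\,d\mu .$$

Thus $\mu_0=\mu$, and each $\mu_k$ has a density with respect to $\mu$ that is bounded and almost everywhere positive. Define the unit vector $u=u(k)$ by

$$u_j=\Big(\int v_j^2\,d\mu_k\Big)^{1/2}>0,$$

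and let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$. We need three properties of these measures.

First, $v_i^2\,d\mu_k=u_i^2\,d\mu_{k+e_i}$ by definition. Summing over $i$ gives

$$\mu_k=\sum_{i=1}^N u_i^2\,\mu_{k+e_i}. \tag{2.1}$$

Second, *the law of $v_j$ under $\mu_k$ depends only on $k_j$ and $|k|$.* Indeed, under $\mu$ the coordinate $t=v_j$ has density proportional to $(1-t^2)^{(N-3)/2}$. The other coordinates form the vector $\sqrt{1-t^2}\,\omega$, with $\omega\in S^{N-2}$ independent of $t$. By homogeneity of the monomial, the law of $v_j$ under $\mu_k$ is therefore proportional to

$$t^{2k_j}(1-t^2)^{|k|-k_j+(N-3)/2}\,dt . \tag{2.2}$$

Third, (2.2) says that $v_j^2$ has a beta distribution whose two parameters add up to $|k|+N/2$. Its mean is $u_j^2$, so its variance is $u_j^2(1-u_j^2)/(|k|+N/2+1)$. A continuous function $\varphi$ on the sphere that is even in each coordinate is a bounded, uniformly continuous function of $(v_1^2,\dots,v_N^2)$. For such $\varphi$, Chebyshev's inequality gives

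$$\int\varphi\,d\mu_k-\varphi(u(k))\longrightarrow0\qquad\text{as }|k|\to\infty . \tag{2.3}$$

We also use Hadamard's inequality: for $w_1,\dots,w_N\in\mathbb R^N$,

$$|\det[w_1,\dots,w_N]|\le|w_1|\cdots|w_N|,$$

and for non-zero vectors equality holds only if they are mutually orthogonal.

**Lemma 2.1.** *Let $f_1(v_1),\dots,f_N(v_N)$ belong to $L^2(\mu)$. Write $\|\cdot\|_k$ for the norm of $L^2(\mu_k)$, and put $\Phi(k)=\prod_j\|f_j\|_k$. Then for every $k$,*

$$\sum_{i=1}^N u_i^2\,\Phi(k+e_i)\le\Phi(k). \tag{2.4}$$

*If $N\ge3$, no $f_j$ vanishes almost everywhere, and equality holds in (2.4), then $\|f_j\|_{k+e_i}=\|f_j\|_k$ for all $i$ and $j$.*

**Proof:** By (2.2), $\|f_j\|_{k+e_i}$ has the same value $a_j$ for all $i\ne j$. Let $b_j$ be its value for $i=j$, and define

$$w_j=a_je_j+(b_j-a_j)\,u_j\,u .$$

Since $|u|=1$,

$$w_i\cdot w_j=a_ia_j\delta_{ij}+u_iu_j\,(b_ib_j-a_ia_j). \tag{2.5}$$

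In particular, by (2.1),

$$|w_j|^2=(1-u_j^2)\,a_j^2+u_j^2\,b_j^2=\|f_j\|_k^2 .$$

Now expand the determinant by multilinearity. Terms in which two columns are multiples of $u$ vanish, so

$$\begin{aligned}
\det[w_1,\dots,w_N]&=\prod_j a_j+\sum_i u_i^2\,(b_i-a_i)\prod_{j\ne i}a_j\\
&=\sum_i u_i^2\,b_i\prod_{j\ne i}a_j\ =\ \sum_i u_i^2\,\Phi(k+e_i).
\end{aligned}$$

Thus (2.4) is Hadamard's inequality for these vectors.

Under the further hypotheses, all $a_j$ and $b_j$ are positive and the $w_j$ are orthogonal. By (2.5), the ratios $r_j=b_j/a_j$ satisfy $r_ir_j=1$ for $i\neq j$. For three distinct indices $i,j,l$ we get $r_j^2=(r_ir_j)(r_jr_l)/(r_ir_l)=1$. Hence $a_j=b_j=\|f_j\|_k$. ∎

**Proof of Theorem 1:** The norm of $L^p(\mu)$ is non-decreasing in $p$. So (a) follows from the case $p=2$, and equality in (b) for some $p>2$ then forces equality for $p=2$. We therefore take $p=2$. We may assume that the norms are positive and finite, since otherwise (a) is trivial. Define the deficit

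$$D(k)=\Phi(k)-\int\prod_{j=1}^N f_j\,d\mu_k .$$

Each $\mu_k$ is invariant under each reflection $v_j\mapsto-v_j$. Replacing $f_j(t)$ by $\frac12(f_j(t)+f_j(-t))$ therefore leaves the integral unchanged. It strictly lowers $\|f_j\|_k$ unless $f_j$ is already even almost everywhere. So it suffices to treat even functions, in both (a) and (b).

Whenever $\prod_jf_j$ is $\mu$-integrable, (2.1) and (2.4) give

$$D(k)\ge\sum_{i=1}^N u_i^2\,D(k+e_i). \tag{2.6}$$

(a) We show that $D(k)\ge0$ for all $k$; the case $k=0$ is (1.1). Suppose first that the $f_j$ are continuous. Iterating (2.6) gives

$$D(k)\ge\min_{|l|=n}D(l)\qquad\text{for every }n\ge|k| .$$

Apply (2.3) to $\prod_jf_j$ and to each $f_j^2$. Both terms of $D(l)$ are then $\prod_jf_j(u_j(l))+o(1)$ as $|l|\to\infty$. The minimum therefore tends to $0$, and $D(k)\ge0$.

In general, approximate each $f_j$ by non-negative even continuous functions, in $L^2(\mu)$ and almost everywhere. The norms $\|\cdot\|_k$ converge, and Fatou's lemma gives $D(k)\ge0$.

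(b) Constants give equality. Conversely, suppose that $D(0)=0$. All deficits are non-negative and all $u_i$ are positive. So whenever $D(k)=0$, (2.6) forces $D(k+e_i)=0$ for every $i$, together with equality in (2.4). By induction, (2.4) is an equality for every $k$. By Lemma 2.1, $\|f_j\|_k$ is then a number $c_j$ independent of $k$. Taking $k=ne_j$, we obtain

$$\int\big(f_j(v_j)^2-c_j^2\big)\,v_j^{2n}\,d\mu=0,\qquad n=0,1,2,\dots$$

The odd moments vanish too, because $f_j$ is even. By the Weierstrass theorem, $f_j=c_j$ almost everywhere.

Part (c) is proved by the example in the Appendix. ∎

The sphere entered the proof of (a) and (b) only through its reflection symmetry and the three properties (2.1)–(2.3). These properties also hold for the Dirichlet distributions on the simplex $x_1+\dots+x_N=1$, with arbitrary positive parameters and with $x_j$ in place of $v_j^2$. The same argument therefore gives the inequality and its equality cases for those measures, which are the setting of [9].

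## Appendix

Here we verify that the exponent in Theorem 1 and the constant in Theorem 2 are optimal. Both examples are adapted from [5].

For Theorem 1(c), take

$$f_j(t)=|t|^{-1/2}\quad(j<N),\qquad f_N(t)=(1-t^2)^{-(N-1)/4}.$$

By (2.2) with $k=0$, these functions lie in $L^p(\mu)$ for every $p<2$. Since $v_j^2\le1-v_N^2$ for $j<N$, their product is at least $(1-v_N^2)^{-(N-1)/2}$. The integral of this function is a positive multiple of $\int_{-1}^1(1-t^2)^{-1}dt=\infty$.

For Theorem 2, fix $N$ and let $F$ be the normalized indicator function of $\{1-v_N^2\le\varepsilon^2\}$. This set has measure comparable to $\varepsilon^{N-1}$, and $f_N=F$. Hence, as $\varepsilon\to0$,

$$S(f_N)=S(F)=(N-1)\ln(1/\varepsilon)+O(1).$$

For $j<N$, the density $f_j$ vanishes outside $\{|v_j|\le\varepsilon\}$, a set of measure $O(\varepsilon)$. Jensen's inequality gives $S(f_j)\ge\ln(1/\varepsilon)-O(1)$. Thus $\sum_jS(f_j)\ge2S(F)-O(1)$, while $S(F)\to\infty$. No constant smaller than $2$ is possible.
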